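\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\rev}{\widetilde{\mathrm{ev}}}
\newcommand{\rcoev}{\widetilde{\mathrm{coev}}}
\newcommand{\ot}{\otimes}
\newcommand{\co}{\colon}

\begin{document}

\title{On the graded center of non-semisimple graded categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
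Let $G$ be any group and let $\cc$ be a faithfully $G$-graded tensor category, over any field, whose neutral component is finite. We prove that if $\cc$ is pivotal, then its $G$-center is $G$-modular if and only if $\cc$ is spherical. This frees a theorem of Turaev and Virelizier from its hypotheses of semisimplicity, algebraic closure, and non-zero dimension, and supplies its converse. We also classify all $G$-ribbon structures on the $G$-center and determine which $G$-modular categories are $G$-centers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Categories graded by a group $G$ are the algebraic input of 3-dimensional homotopy quantum field theories (HQFTs) with target $K(G,1)$. Spherical categories serve in state sums, modular categories serve in surgery formulas, and one passes from the first to the second by taking the $G$-center $\zz_G(\cc)$ of Gelaki, Naidu, and Nikshych \cite{GNN}. Turaev and Virelizier \cite{TV} proved that $\zz_G(\cc)$ is $G$-modular when $\cc$ is a spherical $G$-fusion category over an algebraically closed field and $\dim(\cc_1)\neq 0$. The case $G=\{1\}$ is due to M\"uger \cite{Mu}.

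More is now known for $G=\{1\}$. Brugui\`eres and Virelizier \cite{BV} removed the conditions on the ground ring and on the dimension for fusion categories, modularity being understood in the sense of Lyubashenko. Over an algebraically closed field, the center of any finite tensor category is non-degenerate \cite{ENO1,Sh1}. Shimizu \cite{Sh2,Sh3} classified its pivotal and ribbon structures, extending work of Kauffman and Radford \cite{KR}, and M\"uller and Woike \cite{MW} showed that the center of a pivotal finite tensor category is modular exactly when the category is spherical. On the graded side, Costantino, Geer, Ha\"ioun, and Patureau-Mirand \cite{CGHP} have built HQFTs from non-semisimple spherical categories. Their main examples come from unrestricted quantum groups. There $G$ is infinite, so the theorems on finite tensor categories do not apply to $\cc$.

We call a $G$-graded tensor category \emph{$G$-finite} if all its components are non-zero and its neutral component is finite. Sphericity is defined by modified traces, and $G$-modularity by the Hopf pairing; see Section~\ref{s-prelim}. For $G$-fusion categories these notions are those of \cite{TV}. Our main result is the following.

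\begin{thm}\label{thmA}
Let $\cc$ be a $G$-finite category over a field. Then $\zz_G(\cc)$ is a $G$-finite $G$-braided category with non-degenerate neutral component. If $\cc$ is pivotal, then $\zz_G(\cc)$, with the induced pivotal structure, is $G$-modular if and only if $\cc$ is spherical.
\end{thm}

The $G$-center may also carry $G$-ribbon structures which do not come from a pivotal structure of $\cc$. The next theorem finds all of them, and so decides for every $G$-finite category whether its $G$-center can be made $G$-modular. A quasi-pivotal structure consists of a suitable simple object $b\in\cc_1$ and isomorphisms $X^{**}\ot b\to b\ot X$; see Section~\ref{s-quasi}.

\begin{thm}\label{thmB}
Let $\cc$ be a $G$-finite category over a field. The pivotal structures on $\zz_G(\cc)$ correspond bijectively to the isomorphism classes of quasi-pivotal structures on $\cc$. A pivotal structure makes $\zz_G(\cc)$ a $G$-modular category if and only if the corresponding quasi-pivotal structure is a square root of the Radford morphism.
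\end{thm}

For $G=\{1\}$ and an algebraically closed field this is Shimizu's classification, in which $b$ is invertible. Over other fields $b$ need not be invertible (Section~\ref{ex2}). For $G\neq\{1\}$ the answer is not determined by the neutral component (Section~\ref{ex1}). Our last theorem describes the image of the construction.

\begin{thm}\label{thmC}
A $G$-modular category over a field is equivalent to the $G$-center of a spherical $G$-finite category if and only if its neutral component is equivalent, as a ribbon category, to the center of a spherical finite tensor category.
\end{thm}

For finite $G$ and fusion categories, the braided part of this statement belongs to the extension theory of Etingof, Nikshych, and Ostrik \cite{ENO3}. Related work on finite tensor categories includes \cite{DN,SY}, and pivotal and spherical graded extensions are studied in \cite{Cz}.

The constructions of \cite{TV} divide by dimensions of objects, and a component of a $G$-finite category may contain only objects of dimension zero. We use descent along evaluation morphisms instead. The other main tool is a lifting property of tensor multiplication by a projective object (Lemma~\ref{l-elem}), valid over every field. The ungraded results of \cite{ENO1,Sh1,Sh2,Sh3,MW} are not used in the proofs.

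Section~\ref{s-prelim} contains the definitions, and Section~\ref{s-center} the construction of the crossing and the $G$-braiding. In Section~\ref{s-main} we deduce Theorems~\ref{thmA} and~\ref{thmB} from four lemmas and give examples. These lemmas are proved in Sections~\ref{s-free}--\ref{s-ribbon}. Section~\ref{s-rec} proves Theorem~\ref{thmC}.

From now on $G$ is an arbitrary group and $\kk$ is an arbitrary field.

\section{Preliminaries on tensor categories}\label{s-prelim}

\subsection{Conventions}
A \emph{tensor category} is an essentially small $\kk$-linear abelian rigid monoidal category with bilinear product, objects of finite length, finite-dimensional Hom-spaces, and $\End(\un)=\kk$. It is \emph{finite} if it has a projective generator. Functors are $\kk$-linear. We treat monoidal categories as strict, write $XY$ for $X\ot Y$, and write $1$ or $1_X$ for identity morphisms. The left dual $X^*$ comes with $\ev_X\co X^*X\to\un$ and $\coev_X\co\un\to XX^*$; the right dual is ${}^*X$. An object is \emph{trivial} if it is a direct sum of copies of $\un$.

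The product of a tensor category is exact and $\un$ is simple \cite[Chapter~4]{EGNO}. Subquotients of trivial objects are therefore trivial, and $\ev_V$ is an epimorphism for $V\neq0$. Moreover,
\begin{equation}\label{e-inj}
\Hom(X,Y)\ot_\kk\Hom(X',Y')\to\Hom(XX',YY')\quad\text{is injective.}
\end{equation}
Indeed, duality reduces this to $X=X'=\un$, where it follows by tensoring the monomorphisms $\Hom(\un,Y)\ot_\kk\un\to Y$ and $\Hom(\un,Y')\ot_\kk\un\to Y'$.

For $G$-graded, $G$-crossed, $G$-braided, and $G$-ribbon categories we follow \cite[Section~3]{TV}. In particular $\varphi_\alpha\varphi_\beta\simeq\varphi_{\beta\alpha}$, and a $G$-braiding has the form $XY\to Y\varphi_{|Y|}(X)$, where $|Y|$ is the degree of $Y$.

Let $\cc$ be $G$-finite. The product of a projective object with any object is projective. If $Q$ is a projective generator of $\cc_1$ and $0\neq V\in\cc_\alpha$, then $QV$ is a projective generator of $\cc_\alpha$, since each $X\in\cc_\alpha$ is a quotient of $XV^*V$. Duals of projectives are projective, $P^*$ being a retract of $P^*PP^*$. Hence projective and injective objects coincide.

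\subsection{Sphericity}
A \emph{pivotal structure} is a monoidal natural isomorphism $\phi_X\co X\to X^{**}$. It satisfies $\phi_X^{**}=\phi_{X^{**}}$ and gives morphisms
$$\rev_X=\ev_{X^*}(\phi_X\ot1),\qquad \rcoev_X=(1\ot\phi_X^{-1})\coev_{X^*}.$$
The partial traces of $h\co XM\to XN$ and $h'\co MX\to NX$ are
$$\tr_l^X(h)=(\ev_X\ot1)(1\ot h)(\rcoev_X\ot1),\qquad \tr_r^X(h')=(1\ot\rev_X)(h'\ot1)(1\ot\coev_X).$$
A \emph{modified trace} \cite{GPV} is a family of linear forms $\mt_P\co\End(P)\to\kk$, indexed by the projective objects, such that
$$\mt(uv)=\mt(vu),\qquad \mt_{XP}=\mt_P\circ\tr_l^X,\qquad \mt_{PX}=\mt_P\circ\tr_r^X.$$
A pivotal $G$-finite category is \emph{spherical} if it has a non-zero modified trace. In the semisimple case $\un$ is projective, and this means that left and right traces agree. For finite tensor categories over an algebraically closed field it is the sphericity of \cite{DSS}, by \cite{SS}. The following fact is well known.

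\begin{lem}\label{l-nondeg}
Let $\mt$ be a non-zero modified trace and $u$ a non-zero morphism between projective objects. Then $\mt(vu)\neq0$ for some $v$.
\end{lem}
\begin{proof}
The morphisms $u$ with $\mt(vu)=0$ for all $v$ form an ideal stable under $-\ot1_X$. Suppose it contains $u\neq0$, and let $P\neq0$ be projective. The image $R$ of $u\ot1_P$ is non-zero, projective, and injective, so $1_R$ is in the ideal. Each projective $P'$ is a retract of $R\,{}^*R\,P'$. Hence $\mt=0$.
\end{proof}

\subsection{Modularity}
A finite tensor category with braiding $c$ has a coend $\LL=\int^AA^*A$, with morphisms $i_A\co A^*A\to\LL$, and a \emph{Hopf pairing} $\omega\co\LL\LL\to\un$ given by
$$\omega(i_A\ot i_B)=(\ev_A\ot\ev_B)(1_{A^*}\ot c_{B^*,A}c_{A,B^*}\ot1_B).$$
The category is \emph{non-degenerate} if $\omega$ induces an isomorphism $\LL\to\LL^*$. For a ribbon fusion category this is equivalent to the invertibility of the $S$-matrix \cite{KL,BV}. A \emph{$G$-modular category} is a $G$-finite $G$-ribbon category with non-degenerate neutral component.

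\subsection{The Radford morphism}\label{s-rad}
Let $\cc$ be $G$-finite and let $\pi\co P_0\to\un$ be a projective cover. As $P_0$ is an indecomposable injective, its socle $D\in\cc_1$ is simple and $\End(D)\simeq\End(P_0)/\mathrm{rad}\simeq\kk$. Given a projective $P$ and morphisms $g\co P\to\un$, $f\co D\to P$, lift $g$ to $\tilde g\co P\to P_0$ and write $\tilde gf$ as $\langle g,f\rangle\in\kk$ times the inclusion $D\subset P_0$. This scalar does not depend on $\tilde g$, because $f$ extends to $P_0$ and non-surjective endomorphisms of $P_0$ kill $D$. We have
\begin{equation}\label{e-pair}
\langle gh,f\rangle=\langle g,hf\rangle
\end{equation}
for morphisms $h$ between projectives. The pairing is non-degenerate, as one sees on indecomposable $P$.

For $g\co PX\to\un$, $f\co D\to MP$, and $\xi\co M^{**}D\to DX$, set
\begin{align*}
g^\circ&=\ev_{X^*}(1_{X^{**}}\ot g\ot1_{X^*})(1_{X^{**}P}\ot\coev_X)\co X^{**}P\to\un,\\
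f\star\xi&=(\ev_M\ot1_{PX})\bigl(1_{M^*}\ot(f\ot1_X)\xi\bigr)(\coev_{M^*}\ot1_D)\co D\to PX.
\end{align*}
For any morphism $a$ with source $M$ and any $\xi$ of the appropriate type,
\begin{equation}\label{e-star}
((a\ot1_P)f)\star\xi=f\star(\xi(a^{**}\ot1_D)).
\end{equation}
Note that $\Hom(D,MP)=\Hom(M^*D,P)$ and that a natural transformation of left exact functors may be specified on injectives. By the Yoneda lemma, every map $\Hom(D,MP)\to\Hom(D,PX)$ natural in the projective object $P$ is therefore $f\mapsto f\star\xi$ for a unique $\xi$. So there is a unique $\delta_X\co X^{****}D\to DX$ such that
\begin{equation}\label{e-delta}
\langle g,f\star\delta_X\rangle=\langle g^\circ,f\rangle
\end{equation}
for all projective $P$ and all $f\co D\to X^{**}P$, $g\co PX\to\un$. It is natural in $X$, by \eqref{e-pair}, \eqref{e-star}, and $(g(1\ot a))^\circ=g^\circ(a^{**}\ot1)$. We call $\delta$ the \emph{Radford morphism}. It is a version of the isomorphism of \cite{ENO1}, but we use only the definition just given.

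\begin{lem}\label{l-traces}
Suppose that $\cc$ has a pivotal structure $\phi$ and that $D=\un$. The forms
$$\mt^r_P(h)=\langle\rev_P,(h\ot1)\coev_P\rangle,\qquad \mt^l_P(h)=\langle\ev_P,(1\ot h)\rcoev_P\rangle$$
are non-zero, cyclic, and compatible with right and left partial traces, respectively. If $\delta_X=(\phi_{X^{**}}\phi_X)^{-1}$ for all $X$, then $\mt^r=\mt^l$ and $\cc$ is spherical.
\end{lem}
\begin{proof}
The first claims follow from \eqref{e-pair} and the non-degeneracy of the pairing. For the last, apply \eqref{e-delta} to $g=\ev_P$ and $f=(\phi_Ph\ot1)\coev_P$. We have $g^\circ=\ev_{P^*}$, so $\langle g^\circ,f\rangle=\mt^r_P(h)$. By \eqref{e-star}, $f\star\delta_P=\coev_P\star(h\phi_P^{-1})=(1\ot h)\rcoev_P$, so $\langle g,f\star\delta_P\rangle=\mt^l_P(h)$.
\end{proof}

\subsection{Quasi-pivotal structures}\label{s-quasi}
A \emph{quasi-pivotal structure} on $\cc$ is a pair $(b,\psi)$, where $b\in\cc_1$ is a simple object with $b^*b$ trivial, and $\psi_X\co X^{**}b\to bX$ is an isomorphism natural in $X\in\cc$ such that
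$$\psi_{XY}=(\psi_X\ot1_Y)(1_{X^{**}}\ot\psi_Y),\qquad \psi_X(1\ot a)=(a\ot1)\psi_X\quad\text{for }a\in\End(b).$$
An isomorphism of such pairs is an isomorphism $b\to b'$ intertwining $\psi$ and $\psi'$. If $\End(b)=\kk$, for instance if $\kk$ is algebraically closed, then $b$ is invertible, and for $G=\{1\}$ we recover the notion of \cite{Sh2}. A pivotal structure $\phi$ gives the pair $(\un,\phi^{-1})$.

Put $\psi^{(2)}_X=(1_b\ot\psi_X)(\psi_{X^{**}}\ot1_b)\co X^{****}bb\to bbX$. We say that $(b,\psi)$ is a \emph{square root of the Radford morphism} if there is a non-zero $m\co bb\to D$ such that
\begin{equation}\label{e-root}
\delta_X(1\ot m)=(m\ot1_X)\psi^{(2)}_X\quad\text{for all }X\in\cc.
\end{equation}

\section{Centers of $G$-finite categories}\label{s-center}

In Sections~\ref{s-center}--\ref{s-ribbon}, $\cc$ is a $G$-finite category.

\subsection{The $G$-center}
An object of $\zz_G(\cc)$ is an object $M\in\cc$ with isomorphisms $\sigma_Y\co MY\to YM$, natural in $Y\in\cc_1$, such that $\sigma_{YY'}=(1\ot\sigma_{Y'})(\sigma_Y\ot1)$. These objects form a $G$-graded tensor category with neutral component $\zz(\cc_1)$, and the forgetful functor $U$ to $\cc$ is exact, faithful, and strict monoidal \cite[Sections 4.2--4.3]{TV}. As in \cite{GNN}, the crossing comes from a description of module functors on the components of $\cc$.

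\begin{lem}\label{l-desc}
Let $\gamma\in G$. Below, $X$ runs over $\cc_\gamma$ and $Y$ over $\cc_1$.
\begin{enumerate}
\item[(a)] Any natural family $u_X\co XM\to XN$ with $u_{YX}=1_Y\ot u_X$ has the form $u_X=1_X\ot f$ for a unique $f\co M\to N$.
\item[(b)] For $(M,\sigma)\in\zz_G(\cc)$ there are an object $M_\gamma\in\cc$ and natural isomorphisms $s_X\co MX\to XM_\gamma$ with $s_{YX}=(1_Y\ot s_X)(\sigma_Y\ot1_X)$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $0\neq V\in\cc_\gamma$ and set $E=V^*V$, $e=\ev_V$, and $d=e\ot1_E-1_E\ot e$. The epimorphism $e$ is a cokernel of $d$, since $ed=0$ and $d$ maps $E\ot\ker e$ onto $\ker e$.

(a) Put $f'=(e\ot1_N)(1_{V^*}\ot u_V)$. Since $XV^*\in\cc_1$,
$$1_X\ot f'=(1_X\ot e\ot1_N)u_{XE}=u_X(1_X\ot e\ot1_M).$$
Hence $f'(d\ot1_M)=0$. Thus $f'=f(e\ot1_M)$ for some $f$, and $u_X=1_X\ot f$. Uniqueness follows from \eqref{e-inj}.

(b) Let $M_\gamma$ be the cokernel of
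$$d'=e\ot1-1_{V^*}\ot\bigl((1_{MV}\ot e)(\sigma_{VV^*}^{-1}\ot1_V)\bigr)\co EV^*MV\to V^*MV.$$
By naturality and multiplicativity of $\sigma$,
$$(\sigma_{XV^*}\ot1_V)(1_{MX}\ot d)=(1_X\ot d')(\sigma_{XEV^*}\ot1_V).$$
So $\sigma_{XV^*}\ot1_V$ induces an isomorphism of cokernels $s_X\co MX\to XM_\gamma$. It inherits the required properties from $\sigma$.
\end{proof}

\subsection{The crossing and the $G$-braiding}
We replace $\zz_G(\cc)$ by an equivalent category on which the crossing is strict; compare the strictification in \cite{Ga}. An object $A$ of the category $\zz$ is a family $(A_\gamma)_{\gamma\in G}$ of objects of $\cc$ with isomorphisms $s^\gamma_X\co A_\gamma X\to XA_{\gamma|X|}$, natural in the homogeneous object $X$, such that
$$s^\gamma_{XY}=(1_X\ot s^{\gamma|X|}_Y)(s^\gamma_X\ot1_Y).$$
Morphisms are families commuting with all $s^\gamma_X$. The product has components $A_\gamma B_\gamma$ and isomorphisms $(s^\gamma_X\ot1)(1\ot s^\gamma_X)$.

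\begin{lem}
The strict monoidal functor $\zz\to\zz_G(\cc)$ sending $A$ to $(A_1,s^1|_{\cc_1})$ is an equivalence.
\end{lem}
\begin{proof}
In any object of $\zz$,
\begin{equation}\label{e-s}
1_V\ot s^\gamma_X=s^1_{VX}\bigl((s^1_V)^{-1}\ot1_X\bigr)\quad\text{for }V\in\cc_\gamma.
\end{equation}
Given $(M,\sigma)$, take $A_\gamma=M_\gamma$ and $s^1=s$ from Lemma~\ref{l-desc}(b), with $M_1=M$ and $s=\sigma$ in degree $1$. By Lemma~\ref{l-desc}(a), formula \eqref{e-s} defines natural isomorphisms $s^\gamma_X$, and it shows that they are multiplicative. Thus the functor is essentially surjective. For a morphism $f\co A_1\to B_1$ of $\zz_G(\cc)$, Lemma~\ref{l-desc}(a) gives unique $f_\gamma$ with $(1_V\ot f_\gamma)s^1_V=s^1_V(f\ot1_V)$ for $V\in\cc_\gamma$. They commute with all $s^\gamma_X$ by \eqref{e-s}. Thus the functor is fully faithful.
\end{proof}

We identify $\zz_G(\cc)$ with $\zz$, so that $UA=A_1$, and we compute duals componentwise. If $A$ has degree $\beta$, then $A_\gamma$ has degree $\gamma^{-1}\beta\gamma$. The shifts $\varphi_\alpha(A)_\gamma=A_{\alpha\gamma}$ form a strict crossing which commutes with duals. For $B$ of degree $\beta$, the morphisms
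$$s^\gamma_{B_\gamma}\co A_\gamma B_\gamma\to B_\gamma A_{\beta\gamma}$$
are the components of an isomorphism $\tau_{A,B}\co AB\to B\varphi_\beta(A)$ in $\zz$. Indeed, their compatibility with the structure isomorphisms is the naturality of $s^\gamma$ for $A$ with respect to $s^\gamma_X\co B_\gamma X\to XB_{\gamma|X|}$. The three axioms of a $G$-braiding hold by the multiplicativity of $s$, the definition of the product, and the definition of $\varphi$, respectively.

We often write $A$ for $UA$. For homogeneous $X\in\cc$ put $\tau_{A,X}=s^1_X$, and write $\sigma_{A,X}$ for it when $X\in\cc_1$. Then
\begin{equation}\label{e-hex}
\tau_{A,XY}=(1\ot\tau_{\varphi_{|X|}A,Y})(\tau_{A,X}\ot1),\qquad \tau_{AB,X}=(\tau_{A,X}\ot1)(1\ot\tau_{B,X}).
\end{equation}
With $A'=\varphi_{|X|}A$ we also have
\begin{equation}\label{e-dual}
(\tau_{A,X})^*=\tau_{A'^*,X^*},\quad\text{and hence}\quad(\tau_{A,X})^{**}=\tau_{A^{**},X^{**}}.
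\end{equation}
To see this, compose $\ev_{AX}(\tau_{A'^*,X^*}\ot1)$ and $\ev_{XA'}(1\ot\tau_{A,X})$ with the isomorphism $1_{A'^*}\ot\tau_{A',X^*}\ot1_X$. By \eqref{e-hex} and naturality, both composites equal $\ev_{A'}\ot\ev_X$.

\subsection{Uniqueness}\label{s-unique}
A $G$-braided structure $(\varphi,\tau)$ on a $G$-finite category $\ee$ gives isomorphisms
$$c_{X,Y}=(1\ot\varphi_0^{-1})\tau_{X,Y}\co XY\to YX\qquad(X\in\ee,\ Y\in\ee_1).$$
These determine the structure up to isomorphism. Indeed, suppose $(\varphi',\tau')$ gives the same $c$. Since $\tau_{X,YV}=(1_Y\ot\tau_{X,V})(c_{X,Y}\ot1_V)$ for $V\in\ee_\alpha$, Lemma~\ref{l-desc}(a) gives isomorphisms $\varphi_\alpha(X)\to\varphi'_\alpha(X)$ carrying $\tau$ to $\tau'$. The axioms of a $G$-braiding express the action of $\varphi_\alpha$ on morphisms and all structure isomorphisms of $\varphi$, tensored with the identity of a non-zero object, in terms of $\tau$. So these isomorphisms form an isomorphism of crossings. In particular, for $G$-fusion categories our structure is that of \cite[Theorem~4.1]{TV}.

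\section{The modularity theorem}\label{s-main}

\subsection{The key lemmas}

\begin{lem}\label{K1}
The category $\zz$ is $G$-finite and $\zz_1$ is non-degenerate. Every object of $\cc$ is a quotient of $UA$ for some $A\in\zz$, and $U$ sends projective objects of $\zz_1$ to projective objects.
\end{lem}

\begin{lem}\label{K2}
The relation
\begin{equation}\label{e-corr}
\psi_{UA}=\sigma_{A,b}(j_A^{-1}\ot1_b)\quad\text{for all }A\in\zz
\end{equation}
defines a bijection between pivotal structures $j$ on $\zz$ and isomorphism classes of quasi-pivotal structures $(b,\psi)$ on $\cc$.
\end{lem}

\begin{lem}\label{K3}
A pivotal structure $j$ makes $\zz$ a $G$-ribbon category if and only if the corresponding pair $(b,\psi)$ is a square root of the Radford morphism.
\end{lem}

\begin{lem}\label{K4}
A pivotal structure $\phi$ on $\cc$ is spherical if and only if $(\un,\phi^{-1})$ is a square root of the Radford morphism.
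\end{lem}

\subsection{Proof of Theorems~\ref{thmA} and~\ref{thmB}}
The first claim of Theorem~\ref{thmA} follows from Section~\ref{s-center} and Lemma~\ref{K1}. Thus a pivotal structure makes $\zz$ $G$-modular exactly when it makes $\zz$ $G$-ribbon, and Theorem~\ref{thmB} follows from Lemmas~\ref{K2} and~\ref{K3}. The pivotal structure $j_A=\phi_{UA}$ induced by $\phi$ corresponds to $(\un,\phi^{-1})$, so Lemma~\ref{K4} gives the rest of Theorem~\ref{thmA}. \qed

\smallskip
It follows that the hypotheses of \cite[Theorem~1.1]{TV} are all necessary for its semisimple conclusion.

\begin{cor}
Let $\cc$ be a pivotal $G$-finite category over an algebraically closed field. Then $\zz_G(\cc)$ is semisimple and $G$-modular if and only if $\cc$ is a spherical $G$-fusion category with $\dim(\cc_1)\neq0$.
\end{cor}
\begin{proof}
A $G$-finite category is semisimple if and only if its unit is projective, a condition on the neutral component. By Lemma~\ref{K1}, if $\zz$ is semisimple, then so is $\cc$. By \cite{BV}, the center of a pivotal fusion category over a field is semisimple if and only if the dimension of that category is non-zero. Now apply Theorem~\ref{thmA}.
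\end{proof}

\subsection{Example}\label{ex1}
Here is a pivotal $\mathbb Z/2$-finite category $\cc$ over $\mathbb C$ such that $\cc_1$ is spherical but $\zz_{\mathbb Z/2}(\cc)$ has no $\mathbb Z/2$-ribbon structure.

Let $W=\mathbb C^2$ and let $\Gamma\subset SL(W)$ be the binary icosahedral group. Let $\aaa$ be the symmetric category of finite-dimensional representations of the supergroup $W\rtimes\Gamma$, with $W$ odd, on which $-1\in\Gamma$ acts as the parity. These are the modules over $\Lambda(W)\rtimes\Gamma$. Here $P_0=\Lambda(W)$ and $D=\Lambda^2W\simeq\un$. The form $\mt^r$ of Lemma~\ref{l-traces} is a modified trace, because the symmetry exchanges left and right partial traces. So $\aaa$ is spherical.

Choose $x\in\Gamma$ of order $4$. The involution $\sqrt{-1}\,x$ of $W$ has determinant $-1$ and normalizes $\Gamma$. It acts on $\aaa$ by a symmetric automorphism $T$, and $\cc=\aaa\rtimes\mathbb Z/2$ is pivotal. It contains an object $u$ with $uu\simeq\un$ and $uXu\simeq T(X)$ naturally in $X\in\aaa$.

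Suppose that $\zz_{\mathbb Z/2}(\cc)$ has a $\mathbb Z/2$-ribbon structure. Since $\Gamma$ is perfect, $\un$ is the only invertible object of $\aaa$. By Theorems~\ref{thmA} and~\ref{thmB}, some pivotal structure on $\cc$ then has a non-zero modified trace $\mt$. The algebra $\End(P_0)$ is spanned by $1$ and by the multiplication $h$ by a generator of $\Lambda^2W$. As $h^2=0$, Lemma~\ref{l-nondeg} gives $\mt(h)\neq0$. But $T(h)$ is conjugate to $-h$, so
$$-\mt(h)=\mt(1_u\ot h\ot1_u)=\dim_l(u)\dim_r(u)\,\mt(h)=\mt(h),$$
a contradiction.

\subsection{Example}\label{ex2}
Let $G=\{1\}$ and $\kk=\mathbb R$. Let $\cc$ consist of the finite-dimensional $\mathbb Z/2$-graded complex vector spaces with a degree-preserving antilinear map whose square is $(-1)^n$ in degree $n$. With $\ot_{\mathbb C}$ and the ordinary flip, $\cc$ is a semisimple symmetric category, spherical for its standard pivotal structure $\phi$. Its simple objects are $\un$ and an object $b$ with $\End(b)=\mathbb H$ and $b^*b\simeq bb\simeq\un^{\oplus4}$. Let $\psi_X$ be $\phi_X^{-1}\ot1_b$ followed by the flip. By Lemma~\ref{K4}, $D=\un$ and $\delta_X=(\phi_{X^{**}}\phi_X)^{-1}$, so any non-zero $m\co bb\to\un$ satisfies \eqref{e-root}. Thus $\zz(\cc)$ has a ribbon structure whose object $b$ is not invertible.

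\subsection{Remark}
We do not decide whether a semisimple $G$-finite category over an algebraically closed field always has a square root of its Radford morphism. For finite $G$ this would follow from a positive answer to the question of \cite{ENO2} whether every fusion category has a spherical structure.

\section{Free objects and non-degeneracy}\label{s-free}

\subsection{Elementary functors}
For each projective $Q\in\cc_1$ there is an injective $I\in\cc_1$ with a perfect pairing between $\Hom(Q,Y)$ and $\Hom(Y,I)$, natural in $Y\in\cc_1$; namely, $I$ is the image of $Q$ under the Nakayama functor. We write $(x_i)$ and $(x^i)$ for dual bases of these two spaces. For $Q=P_0$ we denote $I$ by $I_0$, and we let $\iota\co\un\to I_0$ be dual to $\pi$.

Call an endofunctor of $\cc_1$ \emph{elementary} if it is a direct summand of a finite sum of functors $\Hom(Q,-)\ot_\kk Q'$ with $Q,Q'$ projective. For any endofunctor $F$, the Yoneda lemma gives
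\begin{align*}
\Nat(\Hom(Q,-)\ot_\kk Q',F)&=\Hom(Q',F(Q)),\\
\Nat(F,\Hom(Q,-)\ot_\kk Q')&=\Hom(F(I),Q').
\end{align*}
So natural transformations from an elementary functor lift along pointwise epimorphisms, and those to an elementary functor extend along pointwise monomorphisms.

\begin{lem}\label{l-elem}
If $P\in\cc_1$ is projective, then the endofunctors $P\ot-$ and $-\ot P$ of $\cc_1$ are elementary.
\end{lem}

Over a perfect field this can be read from \cite[Section~5]{De}, and it is closely related to the existence of chromatic maps \cite{CGPV}. The Perron--Frobenius step below imitates the proof of \cite[Theorem~2.5]{EO}.

\begin{proof}
By symmetry we need only treat $P\ot-$. Exact endofunctors of $\cc_1$ have finite-dimensional endomorphism algebras and satisfy the Krull--Schmidt theorem. Write $P\ot-$ as the sum of an elementary functor and a functor $F_P$ without non-zero elementary summands.

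We first show that $F_P(\un)=0$. Since $P$ is projective and injective, there is $h\co PI_0\to PP_0$ with $(1\ot\pi)h(1\ot\iota)=1_P$. The natural endomorphism
$$\textstyle\sum_i(1_P\ot x_i)\,h\,(1_P\ot x^i)\co PY\to PY$$
factors through $\Hom(P_0,Y)\ot_\kk PP_0$ and is the identity for $Y=\un$. Its component $v\in\End(F_P)$ has the same two properties. By Fitting's lemma, $F_P$ is the sum of a functor on which $v$ is nilpotent and one on which $v$ is invertible. The latter is a retract of an elementary functor, so it is zero. Thus $v_\un=1$ is nilpotent, and $F_P(\un)=0$.

Let $X$ be the sum of representatives of the simple objects of $\cc_1$. Left multiplication by $[X]$ on $K_0(\cc_1)\ot\mathbb R$ has a strictly positive matrix, because $S'$ is a quotient of $S'S^*S$ for any simple $S,S'$. It therefore has an eigenvector $\varrho$ with positive coordinates and eigenvalue $\lambda>0$. For an exact endofunctor $F$, let $\|F\|$ be the length of $F(\varrho)$, defined by linearity. This number is additive in $F$, positive unless $F=0$, and $\|F(X\ot-)\|=\lambda\|F\|$.

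Choose a projective $P\neq0$ minimizing $\|F_P\|/\|P\ot-\|$. The minimum is attained on one of the finitely many indecomposable projectives. If $F$ is elementary, then so is $F(Y\ot-)$ for any $Y$, since $\Hom(Q,Y\ot-)=\Hom(Y^*Q,-)$. Hence $F_{PX}$ is a summand of $F_P(X\ot-)$. On the other hand, minimality gives
$$\|F_{PX}\|\geq\lambda\|F_P\|=\|F_P(X\ot-)\|.$$
So the two functors are isomorphic. Evaluating at $\un$ gives $F_P(X)=0$, whence $F_P=0$. Finally, any projective $P'$ is a retract of $PY$ with $Y={}^*P\,P'$, so $P'\ot-$ is elementary too.
\end{proof}

\subsection{Free objects}\label{s-L}
Fix a projective generator $Q$ of $\cc_1$ and let $X\in\cc$. Natural families $XY\to YW$, with $Y\in\cc_1$, correspond to morphisms $XQ\to QW$ commuting with $\End(Q)$. So the coend $\int^{Y\in\cc_1}Y^*XY$ exists and is a quotient of $Q^*XQ$. By \cite[Lemma~8.4]{TV}, $U$ then has a left adjoint $L$ with $ULX$ equal to this coend. If $\eta$ is the unit of the adjunction and
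$$\partial_{X,Y}=\sigma_{LX,Y}(\eta_X\ot1_Y)\co XY\to Y\,ULX,$$
then the universal dinatural transformation is $\rho_{X,Y}=(\ev_Y\ot1)(1_{Y^*}\ot\partial_{X,Y})$. Equivalently, each natural family $XY\to YW$ is $(1_Y\ot p)\partial_{X,Y}$ for a unique $p\co ULX\to W$. When $X=\un$ we drop it from the notation for $\eta$, $\partial$, $\rho$.

\begin{lem}\label{l-L}
The unit $\eta_X$ is a monomorphism for every $X\in\cc$, and $L$ is exact on $\cc_1$.
\end{lem}
\begin{proof}
The object $W=XI_0$ is projective, so $\pi\ot1_W$ has a section $h\co W\to P_0W$. The natural family $\sum_i(x_i\ot1_W)h(1_X\ot x^i)\co XY\to YW$ equals the monomorphism $1_X\ot\iota$ for $Y=\un$, and this component factors through $\eta_X$. Next, for injective $I\in\cc_1$, the functor $\Hom(ULX,I)=\Nat(X\ot-,-\ot I)$ is exact in $X\in\cc_1$ by Lemma~\ref{l-elem}. So $UL$ and $L$ are exact on $\cc_1$.
\end{proof}

\begin{lem}\label{l-triv}
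If $b\in\cc_1$ satisfies $\partial_b=1_b\ot\eta$, then $b$ is trivial.
\end{lem}
\begin{proof}
Let $K\subset Q$ be the intersection of the kernels of all morphisms $Q\to\un$, so that $Q/K$ is trivial. Using dual bases of $\Hom(Q,Y)$ and $\Hom(Y,I)$, set
$$\textstyle d_Y=\sum_i(x_i|_K)^*\ot x^i\co Y^*Y\to K^*I.$$
This family is dinatural, so $d_Y=d\rho_Y$ for some $d$. Also $d\eta=d_\un=0$. By hypothesis $\rho_b=\eta\,\ev_b$, so $d_b=0$. By \eqref{e-inj}, every morphism $Q\to b$ kills $K$. Hence $b$ is a quotient of a sum of copies of $Q/K$.
\end{proof}

\subsection{Proof of Lemma~\ref{K1}}
The object $LQ$ is a projective generator of $\zz_1$. By Lemma~\ref{l-L}, all $\zz_\alpha$ are non-zero and every object of $\cc$ embeds in some $UA$. By duality, every object is also a quotient of some $UA$. Since $L$ is exact on $\cc_1$, its right adjoint preserves injectives. It remains to prove non-degeneracy.

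The objects $\LL$ and $\LL^*$ of $\zz_1$ have the same length, so it suffices to show that $\LL\to\LL^*$ is an epimorphism. For this it is enough that, for each projective $P\in\cc_1$, every morphism $z\co P\,U\LL\to\un$ of $\cc_1$ factors as $\omega(f'\ot1)$ with $f'\co P\to U\LL$. The formula $z(1\ot i_B)=\ev_B(\nu_{B^*}\ot1_B)$ defines a family $\nu_B\co P\,UB\to UB$, natural in $B\in\zz_1$, which determines $z$. By the definition of $\omega$, we may take $f'=i_Af$ once we find $A\in\zz_1$ and $f\co P\to U(A^*A)$ such that
\begin{equation}\label{e-nu}
\nu_B=(\ev_A\ot1_B)(1_{A^*}\ot\sigma_{B,A}\sigma_{A,B})(f\ot1_B)\quad\text{for all }B.
\end{equation}

By Lemma~\ref{l-elem}, the natural family $\nu_{LY}(1\ot\eta_Y)\co PY\to ULY$ lifts along the epimorphisms $\rho_{Y,Q}$ to a natural family $w_Y\co PY\to Q^*YQ$. Let $\varepsilon_B\co LUB\to B$ be the counit. Then $(1\ot\varepsilon_B)\partial_{B,Q}=\sigma_{B,Q}$, and so
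$$\nu_B=\varepsilon_B\,\nu_{LUB}(1\ot\eta_{UB})=\varepsilon_B\,\rho_{B,Q}\,w_B=(\ev_Q\ot1_B)(1_{Q^*}\ot\sigma_{B,Q})w_B.$$
Put $X=Q^{**}P$ and $A=LX$, and write $w_Y=(1_{Q^*}\ot u_Y)(\coev_{Q^*}\ot1)$ with $u_Y\co XY\to YQ$. By Section~\ref{s-L}, $u_Y=(1_Y\ot p)\sigma_{A,Y}(\eta_X\ot1_Y)$ for some $p\co UA\to Q$. Therefore
$$\sigma_{B,Q}u_B=(p\ot1_B)\sigma_{B,A}\sigma_{A,B}(\eta_X\ot1_B).$$
Since $\ev_Q(1\ot p)=\ev_A(p^*\ot1)$, formula \eqref{e-nu} holds with $f=(p^*\ot\eta_X)(\coev_{Q^*}\ot1_P)$. \qed

\section{Pivotal structures on the $G$-center}\label{s-piv}

\subsection{Implementing objects}
Suppose that to each morphism $f\co UA\to UB$ of $\cc$, where $A,B\in\zz$, we have assigned another such morphism $f^\natural\co UA\to UB$. We say that $b\in\cc_1$ \emph{implements} this rule if, for all $f$,
\begin{equation}\label{e-impl}
\sigma_{B,b}(f^\natural\ot1_b)=(1_b\ot f)\sigma_{A,b}.
\end{equation}

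\begin{lem}\label{l-impl}
If non-zero objects $b$ and $b'$ implement the same rule, then $b^*b'$ is trivial and $\Hom(b',b)\neq0$.
\end{lem}
\begin{proof}
We have $\sigma_{A,b^*}^{-1}=(\ev_b\ot1)(1\ot\sigma_{A,b}\ot1)(1\ot\coev_b)$. So \eqref{e-impl} gives $\sigma_{B,b^*}(f\ot1)=(1\ot f^\natural)\sigma_{A,b^*}$. Combining this with \eqref{e-impl} for $b'$, we get
$$\sigma_{B,b^*b'}(f\ot1)=(1\ot f)\sigma_{A,b^*b'}.$$
For $f=\eta\co U\un\to UL\un$ this reads $\partial_{b^*b'}=1\ot\eta$. By Lemma~\ref{l-triv}, the non-zero object $b^*b'$ is trivial. Finally, $\Hom(b',b)=\Hom(b^*b',\un)$.
\end{proof}

Let $j$ be a pivotal structure on $\zz$ and put $f^j=j_B^{-1}f^{**}j_A$. The rule $f\mapsto f^j$ is bijective, respects composition and tensor product, and fixes the morphisms of $\zz$. An object $b$ implements it exactly when the isomorphisms $\sigma_{A,b}(j_A^{-1}\ot1)$ are natural with respect to all morphisms $UA\to UB$ of $\cc$.

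\begin{lem}\label{l-exist}
Some simple object of $\cc_1$ implements $f\mapsto f^j$.
\end{lem}
\begin{proof}
Set $C=UL\un$ and let $\Delta\co L\un\to L\un\ot L\un$ be the morphism of $\zz$ with $\Delta\eta=\eta\ot\eta$. Then $(1\ot\Delta)\partial_Y=(\partial_Y\ot1)\partial_Y$, whence $\Delta\rho_Y=(\rho_Y\ot1_C)(1\ot\partial_Y)$. Define $g\co\un\to C$ by $g^j=\eta$. Then $g\neq0$ and $\Delta g=g\ot g$.

Suppose that $a_Y=\partial_Y-1_Y\ot g\co Y\to YC$ is a monomorphism for every $Y\in\cc_1$. Choose a monomorphism $q\co C\to I$ with $I$ injective. By Lemma~\ref{l-elem} there is a natural family $w_Y\co YC\to YI$ with $w_Ya_Y=(1\ot q)\partial_Y$. Since $-\ot C$ preserves coends, there is $\bar w\co CC\to CI$ with $\bar w(\rho_Y\ot1_C)=(\rho_Y\ot1_I)(1\ot w_Y)$. Then
$$\bar w(\Delta-1_C\ot g)=(1_C\ot q)\Delta,$$
as one checks after composing with $\rho_Y$. Composing with $g$ gives $0=g\ot qg$, contrary to \eqref{e-inj}.

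So some $a_Y$ has a non-zero kernel. A simple subobject $b$ of this kernel satisfies $\partial_b=1_b\ot g$, which is \eqref{e-impl} for $f=g$. The morphisms $f$ satisfying \eqref{e-impl} are stable under composition and tensor product and include those of $\zz$. Now for any $f\co\un\to UA$, adjunction gives a morphism $a\co L\un\to A$ with $f^j=a\eta$, that is, $f=ag$. Moreover, any $f\co UA\to UB$ equals $(1_B\ot\ev_A)(f'\ot1_A)$ for some $f'\co\un\to U(BA^*)$. Hence \eqref{e-impl} holds for all $f$.
\end{proof}

\subsection{Proof of Lemma~\ref{K2}}
Given $j$, take $b$ as in Lemma~\ref{l-exist}. By Lemma~\ref{l-impl}, $b^*b$ is trivial. Formula \eqref{e-corr} defines a natural isomorphism between the exact functors $X\mapsto X^{**}b$ and $X\mapsto bX$ on the full subcategory of $\cc$ formed by the objects $UA$. By Lemma~\ref{K1}, every object of $\cc$ is a quotient of some $UA$, and hence a cokernel of some $UB\to UA$. So this isomorphism extends uniquely to a natural isomorphism $\psi$ on $\cc$. The identities required of $\psi$ hold on the objects $UA$, by \eqref{e-hex}, the monoidality of $j$, and the naturality of $\sigma$. They pass to quotients.

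If $(b',\psi')$ is also related to $j$, then $b'$ implements $f\mapsto f^j$, so $b'\simeq b$ by Lemma~\ref{l-impl}. Any isomorphism $b'\to b$ intertwines $\psi'$ and $\psi$ on the objects $UA$, and hence everywhere. Also, \eqref{e-corr} shows that the isomorphism class of $(b,\psi)$ determines $j$.

It remains to construct $j$ from a quasi-pivotal structure $(b,\psi)$. Since $b^*b\simeq\un^{\oplus n}$ with $n=\dim\End(b)$, the injection
$$\End(b)\ot_\kk\Hom(M,N)\to\Hom(bM,bN)=\Hom(b^*bM,N)$$
is bijective. The center of $\End(b)$ is $\kk$. Indeed, if $z$ is central, then $z^*\ot1$ and $1\ot z$ agree after composition with every morphism $b^*b\to\un$. They are therefore equal, and $z$ is a scalar by \eqref{e-inj}. The isomorphism $\psi_A\sigma_{A^{**},b}^{-1}$ commutes with $\End(b)$, so
$$\psi_A=(1_b\ot k_A)\sigma_{A^{**},b}$$
for a unique isomorphism $k_A\co UA^{**}\to UA$. It is natural in $A\in\zz$, and monoidal by \eqref{e-hex} and the multiplicativity of $\psi$.

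For $Y\in\cc_1$, naturality of $\psi$ and \eqref{e-dual} give $(1_b\ot\sigma_{A,Y})\psi_{AY}=\psi_{YA}(\sigma_{A^{**},Y^{**}}\ot1_b)$. Put $\Theta=(\sigma_{A^{**},b}\ot1_Y)(1\ot\psi_Y)$. The left-hand side is $(1_b\ot\sigma_{A,Y}(k_A\ot1))\Theta$. The right-hand side is
$$(\psi_Y\ot k_A)\sigma_{A^{**},Y^{**}b}=(1\ot k_A)\sigma_{A^{**},bY}(1\ot\psi_Y)=\bigl(1_b\ot(1\ot k_A)\sigma_{A^{**},Y}\bigr)\Theta.$$
As $\Theta$ is invertible, $k_A$ is a morphism of $\zz$. Then $j=k^{-1}$ is a pivotal structure satisfying \eqref{e-corr}. \qed

\section{$G$-ribbonness}\label{s-ribbon}

\subsection{A criterion}
Fix a pivotal structure $j$ on $\zz$. It allows us to take partial traces in $\cc$ over the objects $UA$. For $A\in\zz_\alpha$ and projective $P\in\cc_{\alpha^{-1}}$, define two morphisms $AP\to PA$ by
$$\ell_{A,P}=\tr_l^A(\sigma_{A,AP}),\qquad r_{A,P}=\tr_r^A(\sigma_{A,PA}).$$
The equivalence of (i) and (ii) below is the analogue of \cite[Lemma~6.1]{TV}.

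\begin{lem}\label{l-crit}
The following are equivalent:
\begin{enumerate}
\item[(i)] $j$ makes $\zz$ a $G$-ribbon category;
\item[(ii)] $\ell_{A,P}=r_{A,P}$ for all $A$ and $P$ as above;
\item[(iii)] $\delta_{UA}(j_{A^{**}}j_A\ot1_D)=\sigma_{A,D}$ for all $A\in\zz$.
\end{enumerate}
\end{lem}
\begin{proof}
The crossing is automatically pivotal. Indeed, choose $0\neq B\in\zz_\beta$. By the naturality of $j$ and $\tau$, and by \eqref{e-dual},
$$(j_B\ot j_{\varphi_\beta A})\tau_{A,B}=\tau_{A^{**},B^{**}}(j_A\ot j_B)=(j_B\ot\varphi_\beta(j_A))\tau_{A,B},$$
so $j_{\varphi_\beta A}=\varphi_\beta(j_A)$.

Let $A\in\zz_\alpha$ and $A'=\varphi_\alpha A$. The twist is $\theta_A=\tr_l^A(\tau_{A,A})\co A\to A'$, and for a strict crossing its self-duality means $\theta_A^*=\theta_{A'^*}$. Put $\theta'_A=\tr_r^{A'}(\tau_{A,A'})\co A\to A'$. By \eqref{e-dual}, $\theta_{A'^*}=(\theta'_A)^*$. So (i) says that $\theta_A=\theta'_A$ for all homogeneous $A$. By \eqref{e-hex} and the naturality of $\tau$,
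\begin{equation}\label{e-lr}
\ell_{A,P}=\tau_{A',P}(\theta_A\ot1_P),\qquad r_{A,P}=(1_P\ot\varphi_{\alpha^{-1}}(\theta'_A))\tau_{A,P}=\tau_{A',P}(\theta'_A\ot1_P).
\end{equation}
This proves that (i) and (ii) are equivalent.

Let $f\co D\to AP$ and $g\co PA\to\un$. The naturality of $\sigma$ with respect to $f$ and $g$ gives
$$\ell_{A,P}f=f\star\bigl(\sigma_{A,D}(j_A^{-1}\ot1)\bigr),\qquad g\,r_{A,P}=g^\circ(j_A\ot1_P).$$
By \eqref{e-pair} and \eqref{e-delta}, the second formula implies $\langle g,r_{A,P}f\rangle=\langle g,((j_A\ot1)f)\star\delta_A\rangle$ for all $g$. By \eqref{e-star},
$$r_{A,P}f=f\star\bigl(\delta_A(j_{A^{**}}\ot1)\bigr).$$
Since $\xi$ is determined by the morphisms $f\star\xi$, condition (iii) holds for $A$ if and only if $\ell_{A,P}f=r_{A,P}f$ for all $P$ and $f$. Thus (ii) implies (iii). Conversely, (iii) and \eqref{e-lr} give $((\theta_A-\theta'_A)\ot1_P)f=0$ for all $f$. Equivalently, $(\theta_A-\theta'_A)^*\ot1_D$ is killed by every morphism $A^*D\to P$. Choosing a monomorphism, we obtain (i).
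\end{proof}

\subsection{Proof of Lemma~\ref{K3}}
Put $\kappa_A=j_{A^{**}}j_A$. From \eqref{e-corr} we get $\psi^{(2)}_A=\sigma_{A,bb}(\kappa_A^{-1}\ot1)$. So for any $m\co bb\to D$,
\begin{equation}\label{e-m}
(m\ot1)\psi^{(2)}_A=\sigma_{A,D}(\kappa_A^{-1}\ot m).
\end{equation}
If $m\neq0$ satisfies \eqref{e-root}, then $m$ is an epimorphism, and \eqref{e-m} gives condition (iii) of Lemma~\ref{l-crit}.

Conversely, assume (iii). By the naturality of $\delta$ and $\psi^{(2)}$, both $D$ and $bb$ implement the rule $f\mapsto\kappa_B^{-1}f^{****}\kappa_A$. Lemma~\ref{l-impl} provides a non-zero $m\co bb\to D$. By \eqref{e-m} and (iii), it satisfies \eqref{e-root} for the objects $UA$, and hence for all their quotients. \qed

\subsection{Proof of Lemma~\ref{K4}}
If $(\un,\phi^{-1})$ is a square root, then $m$ identifies $D$ with $\un$ and $\delta_X$ with $(\phi_{X^{**}}\phi_X)^{-1}$. So $\cc$ is spherical by Lemma~\ref{l-traces}.

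Conversely, let $\mt$ be a non-zero modified trace and take $j_A=\phi_{UA}$. We adapt the trace computation of \cite[Section~6.2]{TV}. For any $f\co PA\to AP$,
\begin{align*}
\mt(f\ell_{A,P})&=\mt\bigl((1_A\ot f)\sigma_{A,AP}\bigr)=\mt\bigl(\sigma_{A,AP}(1_A\ot f)\bigr)\\
&=\mt\bigl((f\ot1_A)\sigma_{A,PA}\bigr)=\mt(fr_{A,P}).
\end{align*}
These equalities use, in order, the left partial trace property, cyclicity, the naturality of $\sigma$, and the right partial trace property. By Lemma~\ref{l-nondeg}, $\ell_{A,P}=r_{A,P}$. Lemmas~\ref{l-crit} and~\ref{K3} complete the proof. \qed

\section{Proof of Theorem~\ref{thmC}}\label{s-rec}

The neutral component of a spherical $G$-finite category is spherical by Lemma~\ref{l-nondeg}, so the condition is necessary. Conversely, let $\ee$ be $G$-modular with $\ee_1=\zz(\aaa)$, where $\aaa$ is a spherical finite tensor category. Let $c$ be as in Section~\ref{s-unique}.

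\subsection{The category $\cc$}
The right adjoint $R(X)=L({}^*X)^*$ of $U\co\zz(\aaa)\to\aaa$ is exact and faithful by Lemma~\ref{l-L}. For a tensor functor with such a right adjoint, \cite[Proposition~6.1]{BN} states that $E=R(\un)$ is a commutative algebra in the center of the source, and that the functor is equivalent, as a tensor functor, to the free $E$-module functor. The half-braiding is given by the unique morphisms $BE\to EB$ of $\zz(\aaa)$ compatible with the counit $UE\to\un$. By naturality, these are the $c_{B,E}$.

The isomorphisms $c_{X,E}$, $X\in\ee$, make $E$ a commutative algebra in the center of $\ee$. So the right $E$-modules in $\ee$ form a $G$-graded abelian monoidal category $\cc$, with right exact product $\ot_E$ and with $\cc_1\simeq\aaa$. The free module functor $F(X)=XE$ is exact, faithful, and strong monoidal. We have $F(X)\ot_EM\simeq XM$ and $M\ot_EF(X)\simeq MX$, where $E$ acts on $MX$ through $c_{X,E}$.

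Let $M\in\cc_\alpha$ and $0\neq V\in\ee_{\alpha^{-1}}$. The object $F(V)\ot_EM$ lies in the rigid category $\cc_1$, so tensoring with it is exact. Since $F(V)\ot_E-$ is exact and faithful, $M\ot_E-$ is exact. Similarly, $-\ot_EM$ is exact. Now $M$ is the cokernel of a morphism $f$ between free modules, which have duals. By exactness, $\ker f^*$ and $\ker{}^*f$ are duals of $M$. Thus $\cc$ is a $G$-finite category.

\subsection{The equivalence}
For $X\in\ee$ and $M\in\cc_1$, the morphism $c_{X,M}\co XM\to MX$ is $E$-linear by the naturality of $c$. For $M=F(Y)$ it is identified with $F(c_{X,Y})$. Every module is a quotient of a free one, so these morphisms are multiplicative in both variables. They lift $F$ to an exact, grading-preserving, strong monoidal functor $\widetilde F\co\ee\to\zz_G(\cc)$ which carries $c$ to $\sigma$. On neutral components it is isomorphic to the identity of $\zz(\aaa)$, since a half-braiding is determined by its values on the objects $UY$.

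As $\Hom(X,X')=\Hom(\un,X'X^*)$ involves only neutral components, $\widetilde F$ is fully faithful. Let $B\in\zz_\alpha(\cc)$ and $W=\widetilde F(V)$ with $0\neq V\in\ee_\alpha$. Then $B$ is a quotient of $(BW^*)W$, which lies in the essential image of $\widetilde F$. The same applies to the kernel of this quotient map, so $B$ lies in the essential image by exactness. Hence $\widetilde F$ is an equivalence. By Section~\ref{s-unique}, it is an equivalence of $G$-braided categories.

Transport the pivotal structure of $\ee$ to $\zz_G(\cc)$, and let $(b,\psi)$ be the corresponding quasi-pivotal structure on $\cc$. Its restriction to $\cc_1\simeq\aaa$ corresponds to the pivotal structure of $\zz(\aaa)$ induced by that of $\aaa$. By Lemma~\ref{K2} for the trivial group, $b\simeq\un$. So $\psi^{-1}$ is a pivotal structure on $\cc$ which extends that of $\aaa$ and induces that of $\ee$. Since $\ee$ is $G$-modular, $\cc$ is spherical by Theorem~\ref{thmA}. \qed

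\end{document}
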